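\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Det}{det}
\newcommand{\At}{\mathrm{At}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\eps}{\varepsilon}

\title{The index of $G$-transversally elliptic families\\ through a circle symmetry}
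\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Baldare's Berline--Vergne formula for families of $G$-transversally elliptic operators. After an embedding, Kirwan surjectivity provides every symbol with an additional circle symmetry, and this reduces the formula to a Gaussian integral. The formula for a single operator is not assumed: it is obtained as a special case.
\end{abstract}

\tableofcontents

\section{Introduction}

Let a compact Lie group $G$ act on a closed manifold $M$. In \cite{At74}, Atiyah studied the index of a $G$-transversally elliptic operator on $M$, which is an invariant generalized function on $G$. He reduced its computation to linear actions of tori and found generators for the symbols in that case. In \cite{BV1,BV2}, Berline and Vergne expressed the germ of the index at each $s\in G$ as the integral of an equivariant form over $T^*M^s$. In \cite{PV09}, Paradan and Vergne obtained a version in which this form has compact support. They glue the germs into a generalized function, check that it obeys the excision, multiplicativity, free action and normalization axioms, and conclude by Atiyah's reduction.

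In \cite{B1}, Baldare attached an index class $\Ind_G(\sigma)$ to a symbol $\sigma$ which is transversally elliptic along the fibers of a fibration $M\to B$. Each irreducible representation $V$ now has a multiplicity $m_\sigma(V)\in\K(B)$, and the Chern character of the index class is the series
\begin{equation}\label{eq:series}
\Ch(\Ind_G(\sigma))=\sum_{V\in\hat G}\Ch(m_\sigma(V))\,\chi_V .
\end{equation}
The main theorem of \cite{B2} computes this series. We state it with notation that is recalled in Section~\ref{sec:prelim}.

\begin{thm}[Baldare]\label{thm:main}
Let $p:M\to B$ be a $G$-equivariant fibration of closed manifolds, with $G$ acting trivially on $B$. For $s\in G$, let $N_s$ be the normal bundle of $M^s$ in $M$.
\begin{enumerate}
\item There is exactly one map
\[
\Ind^{G,M|B}_{coh}:\K_G(T^V_GM)\longrightarrow C^{-\infty}(G,H(B,\C))^{Ad(G)}
\]
such that, for all $\sigma$, all $s\in G$ and $Y$ near $0$ in $\g(s)$,
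\begin{multline*}
\Ind^{G,M|B}_{coh}([\sigma])\|_s(Y)\\
=(2i\pi)^{-\dim(M^s|B)}\int_{T^VM^s|B}
\frac{\Ch_c(\sigma,\omega,s)(Y)\wedge\hat A^2(T^VM^s,Y)}{D_s(N_s,Y)} .
\end{multline*}
\item The series \eqref{eq:series} converges as a generalized function, and its sum is $\Ind^{G,M|B}_{coh}([\sigma])$.
\end{enumerate}
\end{thm}

In \cite{B2} the base is also assumed to be oriented, which we shall not need. The proof given there pairs the index class with the $\K$-homology of $B$, identifies each Kasparov product with the index of an operator on the total space, and applies the Paradan--Vergne index theorem to that operator.

Our proof uses neither this product theorem nor any cohomological index theorem. We embed $M$ in $B\times U$, where $U$ is a representation of $G$. The cone $T^*_GU\subset T^*U=U\otimes\C$ is stable under complex scalars. The key observation is that, by Kirwan surjectivity, \emph{every symbol class on this cone can be made equivariant for the scalar circle}. After doubling $U$, the circle acts on the manifold itself. For the group $G\times S^1$, the symbol is then a virtual bundle on $B$ times one standard symbol, the Atiyah symbol, for which the formula is a Gaussian integral. It remains to evaluate at $1\in S^1$.

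All compact groups are treated at once. There is no reduction to tori, no list of generators, no free action formula for the cohomological index and no gluing of germs. Apart from the definition of the index, we quote two analytic facts: its invariance under embeddings and its value on the Atiyah symbol. When $B$ is a point, both already enter the earlier proofs, and our argument is a new proof of the theorem of \cite{PV09}. The other inputs are formal properties of the Chern character and the Kirwan stratification of a projective space.

The surjectivity argument is that of Atiyah--Bott \cite{AB} and Kirwan \cite{Ki}, carried over to $\K$-theory by Harada and Landweber \cite{HL}. The rotation in Proposition~\ref{prop:normal} is modelled on Atiyah's proof of Bott periodicity \cite{At68}. For a single operator, the computations of Section~\ref{sec:BV} have counterparts in \cite{BV2,PV09,DPV}, and regularity of the index in an auxiliary group variable goes back to \cite{At74}. In a related direction, Boutet de Monvel \cite{BdM} studied equivariant Toeplitz operators on the sphere of a unitary representation and proposed generators for tori. What we believe to be new is the use of surjectivity to produce the circle symmetry, and the resulting reduction to a single symbol.

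Section~\ref{sec:prelim} fixes the notation and states the results that we quote about indices and Chern characters. Section~\ref{sec:circle} constructs the circle symmetry. Section~\ref{sec:BV} proves Theorem~\ref{thm:main}.

\section{Preliminary results}\label{sec:prelim}

All groups act trivially on $B$. The fibration $M\to B$ is either as in Theorem~\ref{thm:main} or a product $B\times U$, with $U$ an orthogonal representation. An invariant metric identifies the vertical tangent bundle $T^VM$ with its dual and with a subbundle of $T^*M$. We write $\omega$ for the restriction of the Liouville form to $T^VM$; it is called $r^*\omega$ in \cite{B2}.

Signs are those of \cite{PV09}. On the fibers $\omega=-\sum\xi_k\,dx_k$, the orientation is given by $d\omega$, and $-i\partial/\partial x_k$ has symbol $\xi_k$. The Chern character of a bundle with curvature $R$ is $\Tr e^R$, on $B$ as elsewhere. An element $Y\in\g$ generates the vector field $Y^*(x)=\frac{d}{dt}e^{-tY}x|_{t=0}$, and $D=d-\iota(Y^*)$.

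An invariant real $1$-form $\lambda$ has a moment map $f_\lambda$, defined by $\langle f_\lambda,Y\rangle=\lambda(Y^*)$, and we put $C_\lambda=f_\lambda^{-1}(0)$. The map $f_\omega$ does not depend on the metric, and $C_\omega=T^V_GM$. On $T^*U=U\otimes\C$ we write $w=x+i\xi$, and we take Hermitian products linear in the second variable. The form $\lambda_0=\frac12\operatorname{Im}\langle w,dw\rangle$ differs from $\omega$ by the differential of the invariant function $\frac12\langle x,\xi\rangle$. Hence
\begin{equation}\label{eq:moment}
\langle f_\omega(w),Y\rangle=\langle f_{\lambda_0}(w),Y\rangle=\tfrac i2\langle w,Yw\rangle .
\end{equation}

\subsection{The index class}\label{sec:index}

The support of a morphism of vector bundles is the set where it is not invertible. The support of a graded product $\sigma_1\odot\sigma_2$ is $\supp\sigma_1\cap\supp\sigma_2$. A \emph{$G$-transversally elliptic symbol} is a smooth equivariant morphism $\sigma:E^+\to E^-$ over $T^VM$ whose support meets $T^V_GM$ in a compact set. Such symbols represent all classes of $\K_G(T^V_GM)$.

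For $M$ compact, $[\sigma]$ is the symbol class of an invariant family $P$ of transversally elliptic operators of order $0$. For $V\in\hat G$, it induces a Fredholm family between the spaces $\Hom_G(V,L^2(M_b,E^\pm))$. The index $m_\sigma(V)\in\K(B)$ of this family depends only on $[\sigma]$, and the index class is
\[
\Ind_G(\sigma)=\sum_V m_\sigma(V)\chi_V\in\Hom(R(G),\K(B))\cong\mathrm{KK}(C^*G,C(B)).
\]
For $M=B\times U$, one first extends $[\sigma]$ by zero to the one-point compactification of $U$. See \cite{B1} for these definitions. In \cite{B2}, $\Ch(\Ind_G(\sigma))$ is Puschnigg's bivariant Chern character, read as the series whose coefficients are its values on the classes $[V]$. That character respects products \cite{Pu}, so this series is \eqref{eq:series}.

Two properties follow directly from the definition. First, $\Ind_G$ is linear over $\K_G(B)=\K(B)\otimes R(G)$. For the second, put $\tG=G\times S^1$ and let $q$ be the coordinate on $S^1$. If $\tau$ is $\tG$-equivariant and $G$-transversally elliptic, then $P$ can be chosen $\tG$-invariant. The Fredholm family attached to $V$ then has an index in $\K_{S^1}(B)=\K(B)[q,q^{-1}]$, whose coefficients are the multiplicities for $\tG$. Therefore
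\begin{equation}\label{eq:finite}
m_\tau(V)=\sum_{k\in\mathbb Z}m_\tau(V\otimes q^k),\qquad\text{and this sum is finite.}
\end{equation}

The Bott symbol $\beta_F:\Lambda^{even}F\to\Lambda^{odd}F$ of a Hermitian bundle $F$ is defined on the total space of $F$: at the point $w$ it is $w\wedge{}-\iota(w)$. Let $j:M\to M'$ be a $G$-embedding over $B$, with normal bundle $\nu$, viewed as a tubular neighborhood. Then $T^V\nu$ is the total space of a bundle $\rho:T^V\nu\to T^VM$, the pullback of $\nu\otimes\C$. By definition, $j_![\sigma]$ is the class of $\rho^*\sigma\odot\beta_{\nu\otimes\C}$, extended by zero to $T^V_GM'$.

\begin{thm}[{\cite[Lecture 4]{At74}; for families, \cite[Section 3]{B1}}]\label{thm:embed}
If $M$ is compact, then $\Ind_G(j_![\sigma])=\Ind_G(\sigma)$.
\end{thm}

Let $U$ be an orthogonal representation of $G$ and let $W=U\otimes\C$. The group $\tG$ acts on $U'=U\otimes\R^2$, with the circle rotating $\R^2$. We have
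\[
T^*U'=W\otimes\C^2=W_+\oplus W_- ,
\]
where $W_\pm$ is a copy of $W$ on which $q$ acts by $q^{\pm1}$. The \emph{Atiyah symbol} $\At$ is the pullback of $\beta_{W_-}$ to $T^*U'$. Its support is $W_+$. By \eqref{eq:moment}, applied to the generator of the circle,
\begin{equation}\label{eq:proper}
W_+\cap T^*_{\tG}U'=\{0\},
\end{equation}
so $\At$ is $\tG$-transversally elliptic.

\begin{thm}[{\cite[Lecture 6]{At74}; see also \cite[Section 5]{Pa}}]\label{thm:atiyah}
The index $\Ind_{\tG}(\At)$ is the symmetric algebra $\bigoplus_{k\ge0}S^kW_+$.
\end{thm}

\subsection{Chern character with generalized coefficients}\label{sec:chern}

Let $Q$ be a $G$-manifold with an invariant real $1$-form $\lambda$, and let $\sigma$ be an equivariant morphism over $Q$ such that $\supp\sigma\cap C_\lambda$ is compact. Let $G(s)$ be the centralizer of $s\in G$, with Lie algebra $\g(s)$. Quillen's Chern character of $\sigma$ at $s$ is represented by a closed $G(s)$-equivariant form $\Ch_s(\sigma)(Y)$ on $Q^s$, smooth in $Y\in\g(s)$ and supported as near $\supp\sigma$ as we wish. We arrange that its support $\Sigma$ meets $C_\lambda$ in a compact set. Let $\psi$ be an invariant function, equal to $1$ near $\Sigma\cap C_\lambda$, such that $\Sigma\cap\supp\psi$ is compact. The class $\Ch_c(\sigma,\lambda,s)$ of \cite{PV08,PV09} is represented by the compactly supported closed form
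\begin{equation}\label{eq:chc}
\Ch_s(\sigma)\wedge(\psi+d\psi\wedge\eta),\qquad
\eta=-i\lambda\int_0^\infty e^{itD\lambda}\,dt .
\end{equation}
Here $D\lambda=d\lambda-\langle f_\lambda,Y\rangle$. On $Q^s$ the map $f_\lambda$ takes values in $(\g^*)^s=\g(s)^*$. Outside $C_\lambda$ the integrand therefore decreases rapidly in $t$ once it is paired with a test density on $\g(s)$, and $D\eta=1$ there. Replacing $\psi$ by $\psi'$ changes \eqref{eq:chc} by the exact form $D\big(\Ch_s(\sigma)(\psi'-\psi)\eta\big)$.

For a Hermitian $G$-bundle $F\to Q$ with equivariant curvature $R(Y)$, define on $Q^s$
\[
J_s(F)(Y)=\Det_{F^s}\Big(\frac{e^{R(Y)}-1}{R(Y)}\Big)\,\Det_{F/F^s}\big(1-se^{R(Y)}\big).
\]
This class is multiplicative in $F$ and invertible for small $Y$. We use the following standard facts. The first two are proved in \cite{PV08} (see also \cite[Section 3]{PV09}), and the third in \cite{MQ,PV07}.
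\begin{enumerate}
\item[(C1)] The class $\Ch_c(\sigma_t,\lambda_t,s)$ is constant along a smooth homotopy for which the sets $\supp\sigma_t\cap C_{\lambda_t}$ stay in a fixed compact set.
\item[(C2)] The Chern character with supports is multiplicative: one may use the form $\Ch_s(\sigma_1)\wedge\Ch_s(\sigma_2)$ as $\Ch_s(\sigma_1\odot\sigma_2)$.
\item[(C3)] In cohomology, $\int_{F^s|Q^s}\Ch_s(\beta_F)=(2i\pi)^{\rk F^s}J_s(F)$.
\end{enumerate}
The class $\Ch_c(\sigma,\lambda,s)$ is additive in $\sigma$, and it can be computed in any invariant neighborhood of $\supp\sigma\cap C_\lambda$. Together with (C1), this shows that $\Ch_c(\sigma,\omega,s)$ depends only on $[\sigma]\in\K_G(T^V_GM)$, is independent of the metric, and commutes with extension by zero.

\subsection{The local formula}

Let $\Theta$ be an invariant generalized function on $G$. For $Y$ near $0$ in $\g(s)$, the map $(g,Y)\mapsto gse^Yg^{-1}$ is a submersion. The pullback of $\Theta$ by this map does not depend on $g$, and is denoted $\Theta\|_s(Y)$. It depends continuously on $\Theta$ and determines $\Theta$ near $s$.

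Since $G$ acts trivially on $B$, the map $M^s\to B$ is a submersion and $T^VM|_{M^s}=T^VM^s\oplus N_s$. The characteristic classes in Theorem~\ref{thm:main} are
\[
\hat A^2=\Det\Big(\frac{R(Y)}{e^{R(Y)/2}-e^{-R(Y)/2}}\Big),\qquad D_s=\Det\big(1-se^{R(Y)}\big),
\]
and $\Det e^{R(Y)/2}=1$ for a Euclidean bundle. The right-hand side of the formula in the theorem is thus
\[
I_s(\sigma)=(2i\pi)^{-\dim(M^s|B)}\int_{T^VM^s|B}\frac{\Ch_c(\sigma,\omega,s)}{J_s(T^VM\otimes\C)} ,
\]
where the fiber dimension $\dim(M^s|B)$ is taken on each component. This is a germ at $0\in\g(s)$ of a generalized function with values in $H(B,\C)$, and it depends only on $[\sigma]$.

\begin{defi}
We say that \emph{the formula holds for $(G,\sigma)$} if \eqref{eq:series} is the Fourier series of an invariant generalized function $\Theta$, and $\Theta\|_s=I_s(\sigma)$ for every $s\in G$.
\end{defi}

\section{The circle symmetry of a symbol}\label{sec:circle}

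\subsection{Review of the Kirwan stratification}

Let $W$ be a unitary representation of $G$, and put
\[
Z=\{w\in W:\ \langle w,Yw\rangle=0\text{ for all }Y\in\g\}.
\]
The image $\PP(Z)$ of $Z\setminus\{0\}$ in $\PP(W)$ is the zero set of the Fubini--Study moment map $\mu:\PP(W)\to\g^*\cong\g$. For $\gamma\in\g$, let $G(\gamma)$ be its stabilizer, and let $A_\gamma$ be the compact set of points of $\mu^{-1}(\gamma)$ at which the vector field $\gamma^*$ vanishes. The gradient flow of $|\mu|^2$ gives the following decomposition.

\begin{thm}[{\cite[Sections 4 and 6]{Ki}; for the retractions, \cite{Le}}]\label{thm:kirwan}
There are invariant open sets $\Omega_0\subset\dots\subset\Omega_n=\PP(W)$ and elements $\gamma_1,\dots,\gamma_n\in\g$ with the following properties.
\begin{enumerate}
\item $\PP(Z)$ is an equivariant deformation retract of $\Omega_0$.
\item For $k\geq1$, the set $S_k=\Omega_k\setminus\Omega_{k-1}$ is a complex submanifold, and $G\cdot A_{\gamma_k}\cong G\times_{G(\gamma_k)}A_{\gamma_k}$ is an equivariant deformation retract of $S_k$.
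\item Along $A_{\gamma_k}$, the eigenvalues of $i\gamma_k$ on the normal bundle $\nu_k$ of $S_k$ are nonzero and all have the same sign.
\end{enumerate}
\end{thm}

The theorem is usually stated for connected groups. In general, $G$ commutes with the flow and permutes the strata of its identity component. Strata in one orbit have the same critical value, so none of them meets the closure of another, and we take their union as $S_k$.

\subsection{Lifting a symbol}

Let $\tG=G\times S^1$ act on $W$, with the circle acting by scalars. This action preserves $Z$.

\begin{prop}\label{prop:lift}
The forgetful map $\K_{\tG}(B\times Z)\to\K_G(B\times Z)$, in $\K$-theory with compact supports, is surjective.
\end{prop}

\begin{proof}
We first show that the restriction
\begin{equation}\label{eq:kirwan}
\K^*_G(B\times\PP(W))\longrightarrow\K^*_G(B\times\PP(Z))
\end{equation}
is onto. The argument is that of \cite{HL}. We repeat it because the statement there assumes that $G$ is connected and that $0$ is a regular value. For this step only, we use representable $\K$-theory, which agrees with the usual theory on compact spaces. The Thom isomorphism gives a long exact sequence
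\[
\cdots\to\K^*_G(B\times S_k)\to\K^*_G(B\times\Omega_k)\to\K^*_G(B\times\Omega_{k-1})\to\cdots .
\]
The first map, followed by restriction to $B\times S_k$, is multiplication by the Euler class $\sum_l(-1)^l\Lambda^l\nu_k$ on
\[
\K^*_G(B\times S_k)=\K^*_{G(\gamma_k)}(B\times A_{\gamma_k}).
\]
The torus generated by $\gamma_k$ is central in $G(\gamma_k)$ and acts trivially on $B\times A_{\gamma_k}$. So this ring is graded, as a direct sum, by the eigenvalues of $i\gamma_k$ on the fibers of bundles. The Euler class is $1$ plus terms whose degrees are nonzero and of one sign. Multiplication by it is injective, as one sees from the lowest or highest component of an element. The connecting maps therefore vanish, and each restriction from $\Omega_k$ to $\Omega_{k-1}$ is onto. Hence so is \eqref{eq:kirwan}.

Let $S(Z)$ and $D(Z)$ be the intersections of $Z$ with the unit sphere and the closed unit ball. By the projective bundle theorem \cite{Se}, the ring $\K^*_{\tG}(B)=\K^*_G(B)[q,q^{-1}]$ surjects onto $\K^*_G(B\times\PP(W))$. It follows that
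\[
\K^*_{\tG}(B)=\K^*_{\tG}(B\times D(Z))\longrightarrow\K^*_{\tG}(B\times S(Z))=\K^*_G(B\times\PP(Z))
\]
is onto. By the exact sequence of this pair, $\K^*_{\tG}(B\times Z)$ embeds in $\K^*_G(B)[q,q^{-1}]$. In particular, multiplication by $1-q$ is injective on it.

Finally, consider the product of $B\times Z$ with the pair formed by the unit disc of $\C$ and its boundary. Since $\K_{\tG}(B\times Z\times S^1)=\K_G(B\times Z)$, the Thom isomorphism turns the exact sequence of this pair into
\[
\K^0_{\tG}(B\times Z)\to\K^0_G(B\times Z)\to\K^1_{\tG}(B\times Z)\xrightarrow{\,1-q\,}\K^1_{\tG}(B\times Z).
\]
The last map is injective, so the first is surjective.
\end{proof}

\begin{prop}\label{prop:normal}
Let $M$ be compact and let $[\sigma]\in\K_G(T^V_GM)$. There are an orthogonal representation $U$, a $G$-embedding $j:M\to B\times U'$ over $B$, and a $\tG$-equivariant, $G$-transversally elliptic symbol $\tau$ on $B\times U'$, such that:
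\begin{enumerate}
\item $[\tau]=j_![\sigma]$ in $\K_G(B\times T^*_GU')$;
\item $[\tau]=E\cdot[\At]$ in $\K_{\tG}(B\times T^*_{\tG}U')$, for some $E\in\K_{\tG}(B)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose an equivariant embedding of $M$ in an orthogonal representation $U\ne0$. Together with $p$, it gives an embedding $j_0:M\to B\times U$ over $B$. Let $j$ be its composition with the inclusion of $U$ as the first summand of $U'=U\oplus U$.

Take $W=U\otimes\C$, so that $Z=T^*_GU$ by \eqref{eq:moment}. By Proposition~\ref{prop:lift}, the class $(j_0)_![\sigma]$ is represented by a $\tG$-equivariant morphism $a:E^+\to E^-$ over $B\times Z$. Since $Z$ is a closed cone, we may assume that $E^\pm$ are pulled back from $B$, and that $a$ is defined, smooth and equivariant on all of $B\times W$. Put
\[
\tau(b,w_+,w_-)=a(b,w_+)\odot\beta_{W_-}(w_-)\qquad\text{on }B\times(W_+\oplus W_-).
\]
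This symbol is $\tG$-equivariant. Its support is $\supp a\times\{0\}$, so it is $G$-transversally elliptic.

The normal bundle of $j$ is the sum of that of $j_0$ and of $U$. Hence $j_![\sigma]$ is also represented by $a\odot\beta_W$, but for the splitting of $W\otimes\C^2$ given by the standard basis of $\C^2$. An element of $\mathrm U(2)$ carries one splitting to the other. The action of $\mathrm U(2)$ on $W\otimes\C^2$ commutes with $G$, and it preserves $T^*_GU'$ by \eqref{eq:moment}. As $\mathrm U(2)$ is connected, it acts trivially on $\K_G(B\times T^*_GU')$. This proves the first assertion.

The symbols $(ta)\odot\beta_{W_-}$, $0\le t\le1$, are all supported in $B\times W_+$. By \eqref{eq:proper}, they form a homotopy of $\tG$-transversally elliptic symbols. This proves the second assertion, with $E=[E^+]-[E^-]$.
\end{proof}

\section{Berline--Vergne formula for families}\label{sec:BV}

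\subsection{Embeddings}

\begin{lem}\label{lem:thom}
Let $Q$, $\lambda$, $\sigma$ be as in Section~\ref{sec:chern}. Let $\rho:F\to Q$ be a Hermitian $G$-bundle, and let $\lambda'$ be an invariant real $1$-form on $F$ such that $f_{\lambda'}=f_\lambda$ on the zero section. Then
\[
\int_{F^s|Q^s}\Ch_c(\rho^*\sigma\odot\beta_F,\lambda',s)=(2i\pi)^{\rk F^s}\,J_s(F)\wedge\Ch_c(\sigma,\lambda,s).
\]
\end{lem}

\begin{proof}
The forms $(1-t)\lambda'+t\rho^*\lambda$ all have the same moment map on the zero section, which contains the support of the symbol. By (C1), we may replace $\lambda'$ by $\rho^*\lambda$. By (C2) and \eqref{eq:chc}, with the cutoff $\rho^*\psi$, the integrand is then $\rho^*\Ch_c(\sigma,\lambda,s)\wedge\Ch_s(\beta_F)$. Now apply (C3).
\end{proof}

\begin{prop}\label{prop:embed}
Let $j:M\to M'$ be a $G$-embedding over $B$, with $M$ compact. If the formula holds for $(G,j_![\sigma])$, then it holds for $(G,\sigma)$.
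\end{prop}

\begin{proof}
The two series \eqref{eq:series} agree by Theorem~\ref{thm:embed}. We may compute $I_s(j_![\sigma])$ on the tubular neighborhood $\nu$. There the class $J_s(T^VM'\otimes\C)$ is the pullback of $J_s(T^VM\otimes\C)\,J_s(\nu\otimes\C)$, and $\dim(M'^s|B)=\dim(M^s|B)+\rk\nu^s$. Lemma~\ref{lem:thom}, applied to $T^V\nu\to T^VM$, gives $I_s(j_![\sigma])=I_s(\sigma)$.
\end{proof}

\subsection{The Atiyah symbol}

\begin{prop}\label{prop:gauss}
For every $E\in\K_{\tG}(B)$, the formula holds for $(\tG,E\cdot\At)$.
\end{prop}

\begin{proof}
Fix $h\in\tG$, and let $Y$ be small in the Lie algebra of its centralizer. Tensoring by $E$ multiplies both sides by $\Ch_h(E)(Y)$, so we may assume that $E=1$ and that $B$ is a point.

The character of $S^kW_+$ is $q^k$ times a function on $G$ which is bounded by a polynomial in $k$. By Theorem~\ref{thm:atiyah}, the series \eqref{eq:series} thus converges to a generalized function $\Theta$ on $\tG$, and
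\begin{equation}\label{eq:abel}
\Theta\|_h(Y)=\lim_{\eps\to0^+}\sum_{k\ge0}e^{-k\eps}\chi_{S^kW_+}(he^Y)
=\lim_{\eps\to0^+}\frac1{\Det_{W_+}(1-he^{Y-\eps})} .
\end{equation}

Let $L=W_+^h$ and $l=\dim_\C L$. We apply Lemma~\ref{lem:thom} to the bundle $W_+\oplus W_-\to W_+$, the form $\lambda_0$ and the morphism $\C\to0$, whose Chern character is $1$. It gives
\[
I_h(\At)=\frac{(2i\pi)^{-l}}{J_h(W_+)}\int_L(\psi+d\psi\wedge\eta),
\]
where $\psi$ has compact support and equals $1$ near $0$. Put $\eta_T=-i\lambda_0\int_0^Te^{itD\lambda_0}dt$. Then
\[
\psi+d\psi\wedge\eta_T=\psi\,e^{iTD\lambda_0}+D(\psi\eta_T),
\]
and $iD\lambda_0=i\,d\lambda_0+\frac12\langle w,Yw\rangle$ by \eqref{eq:moment}. Stokes' theorem and the substitution $w\mapsto w/\sqrt T$ yield
\[
\int_L(\psi+d\psi\wedge\eta)=\lim_{T\to\infty}\,i^l\int_L\psi(w/\sqrt T)\,e^{\langle w,Yw\rangle/2}\,dw ,
\]
where $dw$ is Lebesgue measure. The centralizer of $h$ contains the circle, which acts on $L$ by scalars. So $e^{\langle w,Yw\rangle/2}$ decreases rapidly in $w$ once it is paired with a test density in $Y$. By dominated convergence, the cutoffs $\psi(w/\sqrt T)$ may be replaced by $e^{-\eps|w|^2/2}$ with $\eps\to0^+$. The integral becomes Gaussian, with value $(2\pi)^l/\Det_L(\eps-Y)$, and we obtain
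\[
I_h(\At)(Y)=\lim_{\eps\to0^+}\frac1{J_h(W_+)(Y)\,\Det_L(\eps-Y)} .
\]
On the other hand, by the definition of $J_h$,
\[
\Det_{W_+}(1-he^{Y-\eps})=J_h(W_+)(Y-\eps)\,\Det_L(\eps-Y).
\]
As $\eps\to0$, the functions $J_h(W_+)(Y-\eps)^{-1}$ converge to $J_h(W_+)(Y)^{-1}$ in the $C^\infty$ topology near $Y=0$. Hence $I_h(\At)$ is equal to \eqref{eq:abel}.
\end{proof}

\subsection{Forgetting the circle}

\begin{prop}\label{prop:forget}
Let $\tau$ be a $\tG$-equivariant, $G$-transversally elliptic symbol on $B\times U'$. If the formula holds for $(\tG,\tau)$, then it holds for $(G,\tau)$.
\end{prop}

\begin{proof}
Write the moment map of $\tG$ as $(f,f')$, with values in $\g^*\oplus\R$. Fix $h=(s,q_0)\in\tG$, and let $(Y,\theta)\in\g(s)\oplus\R$. Since $\supp\tau\cap\{f=0\}$ is compact, we can choose the data in \eqref{eq:chc} so that $\psi=1$ near all of $\Sigma\cap\{f=0\}$. Then $f$ takes nonzero values in $\g(s)^*$ on the compact set $\Sigma\cap\supp d\psi$. The integrand in $t$ which occurs in $I_h(\tau)$ is
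\[
e^{-it\langle f,Y\rangle}\,e^{-itf'\theta}
\]
times a polynomial in $t$ whose coefficients are smooth in $(Y,\theta)$. After pairing with a test density \emph{in $Y$ alone}, it decreases rapidly in $t$, uniformly for small $\theta$. So $I_h(\tau)(Y,\theta)$ is a continuous function of $\theta$ with values in generalized functions of $Y$. When $q_0=1$ and $\theta=0$, the same data represent the Chern character for $G$. Thus
\begin{equation}\label{eq:theta}
I_{(s,1)}(\tau)(Y,0)=I_s(\tau)(Y).
\end{equation}

By hypothesis, the $I_h(\tau)$ are the germs of $\Theta=\Ch(\Ind_{\tG}(\tau))$. The submersion which defines $\Theta\|_h$ is the product of the one for $G$ with $\theta\mapsto q_0e^{i\theta}$. Hence $\Theta$ is given, near each point of $\tG$ and then globally by a partition of unity, by a continuous map
\[
S^1\longrightarrow C^{-\infty}(G,H(B,\C))^{Ad(G)},\qquad q\longmapsto\Theta_q .
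\]
By \eqref{eq:theta}, we have $\Theta_1\|_s=I_s(\tau)$ for all $s\in G$. The coefficient of $\chi_V$ in $\Theta_q$ is a continuous function of $q$, with Fourier series $\sum_k\Ch(m_\tau(V\otimes q^k))\,q^k$. By \eqref{eq:finite}, this sum is finite and its value at $q=1$ is $\Ch(m_\tau(V))$. So the Fourier series of $\Theta_1$ is $\Ch(\Ind_G(\tau))$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\sigma$, take $j$, $\tau$ and $E$ as in Proposition~\ref{prop:normal}. The formula holds for $(\tG,\tau)$ by Proposition~\ref{prop:gauss}, then for $(G,\tau)$ by Proposition~\ref{prop:forget}, and then for $(G,\sigma)$ by Proposition~\ref{prop:embed}. Thus \eqref{eq:series} converges to an invariant generalized function whose germs are the $I_s(\sigma)$. This proves the existence in the first assertion. An invariant generalized function is determined by its germs, which gives the uniqueness and the second assertion.
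\end{proof}

\begin{rem}
The proof also gives a global expression for the index. View $\Ch(E)$ as a function of $(g,q)$ with values in $H(B,\C)$; it is a Laurent polynomial in $q$. The Fourier series of the continuous map $q\mapsto\Theta_q$ is the expansion of $\Ch(E)(g,q)/\Det_W(1-qg)$ in increasing powers of $q$. Abel summation at $q=1$ gives, as generalized functions on $G$,
\[
\Ch(\Ind_G(\sigma))(g)=\lim_{r\to1^-}\frac{\Ch(E)(g,r)}{\Det_W(1-rg)} .
\]
The simplest formula of this kind concerns the zero operator on $G=S^1$, whose index is the Dirac mass, the limit of the Poisson kernel $(1-r^2)/|1-rg|^2$.
\end{rem}

\end{document}
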